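\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dcross}{{\bowtie}}
\newcommand{\codcross}{{\blacktriangleright\!\!\blacktriangleleft}}
\newcommand{\bicross}{{\blacktriangleright\!\!\!\triangleleft}}
\newcommand{\rbiprod}{{\cdot\kern-.33em\triangleright\!\!\!<}}
\newcommand{\la}{{\triangleright}}
\newcommand{\ra}{{\triangleleft}}
\newcommand{\lact}{\rightharpoonup}
\newcommand{\ract}{\leftharpoonup}
\newcommand{\tens}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\extd}{\mathrm{d}}
\newcommand{\eps}{\epsilon}
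\allowdisplaybreaks

\title[Gluing quantum differentials]{Gluing quantum differentials: a short proof of the Aziz--Majid theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aziz and Majid showed that compatible strongly bicovariant exterior algebras on the factors of a double cross product, double cross coproduct, biproduct or bicrossproduct combine into one on the whole, and that the canonical coactions, as well as the canonical actions of the quantum double, are then differentiable. We give a short proof in which every case comes from one gluing lemma. The coproduct is extended as a map of differential graded algebras, after which the coalgebra, antipode and coaction axioms are inherited from degree zero. No super version of a cross product theorem is assumed, and some of the original hypotheses turn out to be unnecessary.
\end{abstract}
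\maketitle

\section{Introduction}

Geometry on a quantum group $A$ requires a choice of differential forms, that is, a differential graded algebra (DGA) $\Omega(A)$ generated by $A$ and $\extd A$. Bicovariance in the sense of Woronowicz \cite{Wor} leaves much freedom in this choice, as does strong bicovariance \cite{MaTao}, which asks for $\Omega(A)$ to be a super-Hopf algebra with $\extd$ a coderivation. When a quantum group is assembled from two factors, as inhomogeneous quantum groups are, one would like its forms to be assembled from theirs.

Aziz and Majid \cite{AM} achieved this for double cross products $A\dcross H$, double cross coproducts $H\codcross A$, biproducts $A\rbiprod B$ and bicrossproducts $A\bicross H$. Their main result is that if the actions and coactions extend compatibly to forms, then the tensor product of the two calculi is a strongly bicovariant exterior algebra on the cross product. In the last three cases the canonical coactions on the factors are differentiable, as are the actions of the quantum double $D(A,H)$ on $H$ and on $A$. Their proof has two stages for each construction. The first is that the super cross product is a super-Hopf algebra, which is left to the reader as a signed version of the ordinary theory. The second is to verify the Leibniz and coderivation rules by expanding them.

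We reverse the order, and this removes the second stage and much of the first. The product and coproduct are composites of cochain maps, so they are compatible with $\extd$ without calculation. Moreover, a DGA map on an exterior algebra is determined in degree zero. Hence, once the coproduct is multiplicative, coassociativity and the counit come from the ordinary cross product, and the antipode lifts from there too. It remains to see that the cross relations between the factors define an algebra and that the coproduct respects this algebra. We do this in full, in a few lines for each construction, by defining the coproduct on each factor and gluing. The canonical coactions are among the maps being glued, so they need no separate treatment.

The individual tools are known. Calculi on quantum groups were treated as differential graded Hopf algebras in \cite{Man,Brz,Sch,BD1}, and \cite{BD1} already suggests an application to cross products. For differentiable coproducts and determination in degree zero, see \cite{Sch,QRG,DLW}. Twisted tensor products of differential forms appear in \cite{CSV}, and calculi on smash products in \cite{PS}. The series that lifts the antipode is Takeuchi's \cite{Tak}, and our checks of the cross relations correspond to steps in the ordinary theory of Radford and Majid \cite{Rad,Ma:phy,Ma:book}. The closest alternative proof would apply the theory of cross product bialgebras in braided categories \cite{BD2,BCT} to complexes. That moves the first stage into the cited theory, where all the axioms must be verified because no generation in degree zero is available. What is new here is the use of that generation to bypass the super cross product theorems. The only fact about cross products that we take as given is that the ordinary one is a bialgebra or Hopf algebra, which the statement presupposes.

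Section~\ref{secpre} contains the two lemmas on which everything rests. Section~\ref{secdouble} proves Theorems~3.1 and~3.10, Proposition~3.3 and Corollary~3.11 of \cite{AM}, in the numbering of the arXiv version. Section~\ref{secbiprod} proves their Theorem~4.1 and Corollary~4.3, and Section~\ref{secbicross} their Theorem~5.1 and Corollary~5.3. We do not revisit the calculations for particular quantum groups in \cite{AM}.

\section{Preliminaries on differentiable coproducts}\label{secpre}

We fix conventions, show that a differentiable coproduct is all that strong bicovariance requires, and then construct such coproducts by gluing.

\subsection{Complexes and the sign rule}\label{secsign}

Complexes are over a field and live in degrees $\ge0$. Their tensor product carries the differential and flip
\begin{equation}\label{tensd}
\extd(x\tens y)=\extd x\tens y+(-1)^{|x|}x\tens\extd y,\qquad x\tens y\mapsto(-1)^{|x||y|}y\tens x.
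\end{equation}
A {\em cochain map} preserves degree and commutes with $\extd$. The flip is a cochain map, as are composites and tensor products of cochain maps. A DGA is an algebra whose product and unit are cochain maps. Tensor products and opposites of DGAs are formed using the flip and are again DGAs.

We write coproducts as $v_1\tens v_2$ and right coactions as $v^{(0)}\tens v^{(1)}$, with sums understood. A Sweedler expression stands for a composite of tensor products of degree-preserving structure maps and flips, and {\em we do not print the signs produced by the flips}. For example, as a function of $v\tens u$, the expression $v_2\ra u_2\tens v_1\la u_1$ includes the sign
\[(-1)^{|v_1|(|v_2|+|u_2|)+|u_1||u_2|}.\]
An identity between such expressions is an equality of maps, with the inputs in the same order on both sides. Since the flip is a natural symmetry, these identities can be substituted into one another as in the ungraded case \cite{JS}. Printing the signs recovers the formulae of \cite{AM}. We use throughout that {\em a Sweedler expression built from cochain maps is a cochain map}.

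\subsection{Differentiable coproducts, coactions and actions}

An {\em exterior algebra} on an algebra $P$ is a DGA $\Omega(P)$ with degree zero part $P$ which is generated by $P$ and $\extd P$. Thus two DGA maps on $\Omega(P)$ that agree on $P$ are equal. The following notions are those of \cite{MaTao,AM}. We usually denote a map and its extension to forms by the same symbol.

\begin{definition}
Let $P$ be a bialgebra (Hopf algebra). Then $\Omega(P)$ is {\em strongly bicovariant} if it is a super-bialgebra (super-Hopf algebra) whose coproduct is a cochain map extending that of $P$. The coaction on a $P$-comodule algebra $Y$ is {\em differentiable} if it extends to a DGA map $\Omega(Y)\to\Omega(Y)\tens\Omega(P)$. An action of $P$ on $\Omega(Y)$ is {\em differentiable} if it extends to a cochain map $\Omega(Y)\tens\Omega(P)\to\Omega(Y)$ making $\Omega(Y)$ a module algebra. The left-handed notions are analogous.
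\end{definition}

\begin{lemma}\label{lift}
Let $\Omega$ be an exterior algebra on a bialgebra or Hopf algebra $P$. If the coproduct extends to a DGA map $\Delta:\Omega\to\Omega\tens\Omega$, then $\Omega$ is strongly bicovariant. In the Hopf case, its antipode is a cochain map.
\end{lemma}
\begin{proof}
Let $\pi:\Omega\to P$ be the projection to degree zero and extend the counit as $\eps\pi$, which is a DGA map. The coassociativity and counit axioms equate DGA maps on $\Omega$. They hold on $P$, hence on $\Omega$.

Suppose that $P$ has an antipode $S_P$. Let $*$ be convolution of linear maps $\Omega\to\Omega$, with unit $e=1\eps$. The map $N=e-(S_P\pi)*\id$ vanishes on $P$, so $N^{*m}$ vanishes in degrees less than $m$. Hence $\sum_{m\ge0}N^{*m}*(S_P\pi)$ is well defined and is a left convolution inverse of $\id$. A right inverse is obtained in the same way, so $\Omega$ has a degree-preserving antipode $S$. As the product and coproduct are cochain maps,
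\[(\extd S-S\extd)*\id=\extd\circ(S*\id)-(S*\id)\circ\extd=\extd\circ e-e\circ\extd=0.\]
Convolving on the right with $S$ gives $\extd S=S\extd$.
\end{proof}

\subsection{Exterior algebras by gluing}

From now on $U,V$ are exterior algebras, with elements $u,t\in U$ and $v,w\in V$, and $E=U\tens V$ has the differential (\ref{tensd}). Let $\psi:V\tens U\to U\tens V$ be a cochain map with $\psi(1\tens u)=u\tens1$ and $\psi(v\tens 1)=1\tens v$. These conditions will be evident from the formula for $\psi$ in each application. Define
\[(u\tens v)(t\tens w)=u\,\psi(v\tens t)\,w,\]
where $u,w$ multiply the first and second tensor factors. Identifying $U$ with $U\tens1$ and $V$ with $1\tens V$, we have $uv=u\tens v$, and $\psi$ is specified by the {\em cross relation} $vu=\psi(v\tens u)$. As in \cite{CSV}, we ask that
\begin{equation}\label{twist}
v(wu)=(vw)u,\qquad (vu)t=v(ut).
\end{equation}

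\begin{lemma}\label{glue}
If (\ref{twist}) holds, then $E$ is an exterior algebra on $P=U^0\tens V^0$. Suppose also that $P$ is a bialgebra or Hopf algebra, and that $f:U\to E\tens E$ and $g:V\to E\tens E$ are DGA maps which agree with its coproduct in degree zero. Define $\Delta(uv)=f(u)g(v)$. If
\begin{equation}\label{cross}
g(v)f(u)=\Delta(vu),
\end{equation}
then $E$ is strongly bicovariant with coproduct $\Delta$. If moreover $g(V)\subseteq V\tens E$, then $\Delta$ restricts to a differentiable right coaction of $P$ on $V^0$. Likewise, if $f(U)\subseteq E\tens U$, it restricts to a differentiable left coaction on $U^0$.
\end{lemma}
\begin{proof}
Write $vu'=\sum t\tens w$ and $v'u''=\sum t'\tens w'$. By (\ref{twist}),
\[\sum ut\,\psi(wv'\tens u'')\,v''=\sum ut\,\psi(w\tens t')\,w'v''=\sum u\,\psi(v\tens u't')\,w'v''.\]
The outer terms are the two bracketings of $(uv)(u'v')(u''v'')$, so $E$ is associative. Its product is a cochain map, so it is a DGA. It is generated by $P$ and $\extd P$ because $E=UV$.

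The map $\Delta$ is a cochain map, and it is multiplicative since
\[\Delta\big((uv)(tw)\big)=f(u)\Delta(vt)g(w)=f(u)g(v)f(t)g(w).\]
It extends the coproduct of $P$, so Lemma~\ref{lift} applies. Finally, if $g(V)\subseteq V\tens E$, then the DGA map $g=\Delta|_V$ is a coaction, being a restriction of the coproduct, and it extends $\Delta|_{V^0}$. The same applies to $f=\Delta|_U$.
\end{proof}

\section{Differentials on double cross products and coproducts}\label{secdouble}

We begin with the constructions in which either the coalgebra or the algebra is a tensor product. In this section $A,H$ are bialgebras or Hopf algebras and $\Omega(A),\Omega(H)$ are strongly bicovariant.

\subsection{Exterior algebra on $A\dcross H$}

Let $A\dcross H$ be a double cross product and put $U=\Omega(A)$, $V=\Omega(H)$. Suppose that its actions extend to a left action $\la:V\tens U\to U$ and a right action $\ra:V\tens U\to V$ which are cochain maps and coalgebra maps, and that
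\begin{gather}
1\ra u=\eps(u)1,\qquad v\la1=\eps(v)1,\label{d1}\\
(vw)\ra u=\big(v\ra(w_1\la u_1)\big)(w_2\ra u_2),\label{d2}\\
v\la(ut)=(v_1\la u_1)\big((v_2\ra u_2)\la t\big),\label{d3}\\
v_1\ra u_1\tens v_2\la u_2=v_2\ra u_2\tens v_1\la u_1.\label{d4}
\end{gather}
Here and below, the degree zero part of the stated structure on $E$ is by definition the ordinary cross product \cite{Ma:book}.

\begin{theorem}\label{thmdcross}
With these data, $E=\Omega(A)\dcross\Omega(H)$, defined by
\[vu=(v_1\la u_1)(v_2\ra u_2),\qquad \Delta(uv)=u_1v_1\tens u_2v_2,\]
is a strongly bicovariant exterior algebra on $A\dcross H$.
\end{theorem}
\begin{proof}
Since the actions are coalgebra maps, (\ref{d2}) and (\ref{d3}) give
\begin{align*}
v(wu)&=\big((v_1w_1)\la u_1\big)\tens\big(v_2\ra(w_2\la u_2)\big)(w_3\ra u_3)=(vw)u,\\
(vu)t&=(v_1\la u_1)\big((v_2\ra u_2)\la t_1\big)\tens\big(v_3\ra(u_3t_2)\big)=v(ut).
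\end{align*}
In Lemma~\ref{glue}, take $f,g$ to be the coproducts of $U,V$. Then
\begin{align*}
g(v)f(u)&=(v_1\la u_1)(v_2\ra u_2)\tens(v_3\la u_3)(v_4\ra u_4),\\
\Delta(vu)&=(v_1\la u_1)(v_3\ra u_3)\tens(v_2\la u_2)(v_4\ra u_4),
\end{align*}
and these agree by (\ref{d4}).
\end{proof}

\subsection{Exterior algebra on the quantum double}

Let $A,H$ be Hopf algebras with a Hopf pairing $\langle\ ,\ \rangle$ on $H\tens A$. Composing with the projections to degree zero gives a Hopf pairing on $\Omega(H)\tens\Omega(A)$ which is a cochain map. Put $U=\Omega(A)^{\op}$ and $V=\Omega(H)$, and denote the original product of $\Omega(A)$ by a dot. Thus
\[\langle vw,u\rangle=\langle v,u_1\rangle\langle w,u_2\rangle,\quad \langle v,ut\rangle=\langle v_1,t\rangle\langle v_2,u\rangle,\quad\langle Sv,u\rangle=\langle v,Su\rangle,\]
where $S$ is the antipode of $\Omega(H)$ or $\Omega(A)$.

\begin{proposition}
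The complex $E=\Omega(A)^{\op}\dcross\Omega(H)$, with
\[vu=\langle Sv_1,u_1\rangle\,u_2v_2\,\langle v_3,u_3\rangle,\qquad\Delta(uv)=u_1v_1\tens u_2v_2,\]
is a strongly bicovariant exterior algebra on $D(A,H)=A^{\op}\dcross H$. The canonical right action of $D(A,H)$ on $H$ and left action on $A$ extend differentiably, by
\[y\ract(uv)=\langle y_2,u\rangle\,(Sv_1)y_1v_2,\qquad (uv)\lact z=\langle v,z_2\rangle\,Su_1\cdot z_1\cdot u_2\]
for $y\in\Omega(H)$ and $z\in\Omega(A)$.
\end{proposition}
\begin{proof}
The pairing rules give
\begin{align*}
v(wu)&=\langle Sw_1,u_1\rangle\langle Sv_1,u_2\rangle\,u_3\tens v_2w_2\,\langle v_3,u_4\rangle\langle w_3,u_5\rangle=(vw)u,\\
(vu)t&=\langle Sv_1,u_1\rangle\langle Sv_2,t_1\rangle\,u_2t_2\tens v_3\,\langle v_4,t_3\rangle\langle v_5,u_3\rangle=v(ut).
\end{align*}
With $f,g$ the coproducts of $U,V$, we have
\[g(v)f(u)=\langle Sv_1,u_1\rangle\,u_2v_2\,\langle v_3,u_3\rangle\tens\langle Sv_4,u_4\rangle\,u_5v_5\,\langle v_6,u_6\rangle=\Delta(vu),\]
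since the middle two pairings cancel. So Lemma~\ref{glue} applies.

On $U$ and $V$ separately, the stated maps are the usual coregular and adjoint module algebra structures. They respect the cross relation, as
\begin{align*}
(y\ract v)\ract u&=(Sv_2)y_1v_3\,\langle(Sv_1)y_2v_4,u\rangle\\
&=\langle Sv_1,u_1\rangle\big((y\ract u_2)\ract v_2\big)\langle v_3,u_3\rangle=y\ract(vu),\\
v\lact(u\lact z)&=Su_2\cdot z_1\cdot u_3\,\langle v,Su_1\cdot z_2\cdot u_4\rangle\\
&=\langle Sv_1,u_1\rangle\big(u_2\lact(v_2\lact z)\big)\langle v_3,u_3\rangle=(vu)\lact z.
\end{align*}
Hence they are actions of $E$. The module algebra property passes from $U,V$ to $E=UV$ because $\Delta$ is multiplicative. Both actions are built from cochain maps, the antipodes being such by Lemma~\ref{lift}.
\end{proof}

\subsection{Exterior algebra on $H\codcross A$}

Let $H\codcross A$ be a double cross coproduct with coactions $\alpha:A\to A\tens H$ and $\beta:H\to A\tens H$, and now put $U=\Omega(H)$, $V=\Omega(A)$. Suppose that the coactions extend to DGA maps $\alpha:V\to V\tens U$ and $\beta:U\to V\tens U$ whose images graded-commute,
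\begin{equation}\label{c1}
\alpha(v)\beta(u)=\beta(u)\alpha(v).
\end{equation}

\begin{theorem}\label{thmcodcross}
With these data, $E=\Omega(H)\codcross\Omega(A)$, defined as the tensor product DGA with
\[\Delta(u\tens v)=u_1\tens\alpha(v_1)\beta(u_2)\tens v_2,\]
is a strongly bicovariant exterior algebra on $H\codcross A$.
\end{theorem}
\begin{proof}
Here $\psi$ is the flip. The maps $f(u)=u_1\tens\beta(u_2)\tens1$ and $g(v)=1\tens\alpha(v_1)\tens v_2$ are composites of DGA maps. Their images graded-commute by (\ref{c1}), which is (\ref{cross}), so Lemma~\ref{glue} applies.
\end{proof}

\begin{corollary}
The coactions $h\mapsto h_1\tens\beta(h_2)$ and $a\mapsto\alpha(a_1)\tens a_2$ of $H\codcross A$ on $H$ and $A$ are differentiable.
\end{corollary}
\begin{proof}
We have $f(U)\subseteq E\tens U$ and $g(V)\subseteq V\tens E$ in Lemma~\ref{glue}.
\end{proof}

\begin{remark}
The further conditions (3.7) and (3.8) of \cite{AM}, which relate the extended coactions to the coproducts, were not needed. The remaining hypotheses are also necessary for the tensor product DGA to be strongly bicovariant. Indeed, in that case $(\eps\tens\id\tens\id\tens\eps)\Delta:U\tens V\to V\tens U$ is a DGA map, and its restrictions to $V$ and $U$ extend $\alpha$ and $\beta$ and obey (\ref{c1}).
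\end{remark}

\section{Differentials on biproducts}\label{secbiprod}

Let $A$ be a Hopf algebra and $B$ a braided Hopf algebra in the category of right $A$-crossed modules, so that the biproduct $A\rbiprod B$ is a Hopf algebra \cite{Rad,Ma:book}. Let $U=\Omega(A)$ be strongly bicovariant and let $V=\Omega(B)$ be {\em braided strongly bicovariant} in the sense of \cite{AM}. This means that the structure of $B$ extends to make $V$ a super braided Hopf algebra in right $U$-crossed modules, with the action $\ra$, the coaction $\rho(v)=v^{(0)}\tens v^{(1)}$ and the coproduct $\underline\Delta v=v_1\tens v_2$ all cochain maps.

We use only the following parts of this structure. First, $V$ is a $U$-module algebra and a $U$-comodule algebra with
\begin{equation}\label{yd}
\rho(v\ra u)=v^{(0)}\ra u_2\tens(Su_1)v^{(1)}u_3.
\end{equation}
Second, $\underline\Delta$ is a module map and an algebra map when $V\tens V$ has the diagonal action and the braided product
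\begin{equation}\label{br}
(v\tens v')(w\tens w')=vw^{(0)}\tens(v'\ra w^{(1)})w'.
\end{equation}

\begin{theorem}\label{thmbiprod}
With these data, $E=\Omega(A)\rbiprod\Omega(B)$, defined by
\[vu=u_1(v\ra u_2),\qquad\Delta(uv)=u_1v_1{}^{(0)}\tens u_2v_1{}^{(1)}v_2,\]
is a strongly bicovariant exterior algebra on $A\rbiprod B$.
\end{theorem}
\begin{proof}
As $V$ is a module algebra,
\[v(wu)=u_1\tens(v\ra u_2)(w\ra u_3)=(vw)u,\qquad(vu)t=u_1t_1\tens(v\ra u_2)\ra t_2=v(ut).\]
Let $f$ be the coproduct of $U$ and let $j(v)=1\tens v$, and regard $f,j,\rho$ as DGA maps into $E\tens E$. The cross relation gives
\begin{align*}
j(v)\rho(w)&=w^{(0)}\tens vw^{(1)}=\rho(w^{(0)})j(v\ra w^{(1)}),\\
j(v)f(u)&=u_1\tens u_2(v\ra u_3)=f(u_1)j(v\ra u_2),\\
\rho(v)f(u)&=u_1(v^{(0)}\ra u_2)\tens v^{(1)}u_3=f(u_1)\rho(v\ra u_2),
\end{align*}
where the last equality uses (\ref{yd}). Put $\theta(v\tens w)=\rho(v)j(w)$. By the first line, $\theta$ is multiplicative for the product (\ref{br}). By the other two, $\theta(x)f(u)=f(u_1)\theta(x\ra u_2)$ for all $x\in V\tens V$. Hence $g=\theta\underline\Delta$ is a DGA map with $g(v)f(u)=f(u_1)g(v\ra u_2)$. This is (\ref{cross}), so Lemma~\ref{glue} applies.
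\end{proof}

\begin{corollary}
The coaction $b\mapsto b_1{}^{(0)}\tens b_1{}^{(1)}b_2$ of $A\rbiprod B$ on $B$ is differentiable.
\end{corollary}
\begin{proof}
We have $g(v)=v_1{}^{(0)}\tens v_1{}^{(1)}v_2\in V\tens E$ in Lemma~\ref{glue}.
\end{proof}

\section{Differentials on bicrossproducts}\label{secbicross}

Finally, let $A\bicross H$ be a bicrossproduct Hopf algebra and let $U=\Omega(A)$ and $V=\Omega(H)$ be strongly bicovariant. Suppose that the action and coaction extend to cochain maps $\la:V\tens U\to U$ and $\beta:V\to V\tens U$, written $\beta(v)=v^{(0)}\tens v^{(1)}$, making $U$ a left $V$-module algebra and $V$ a right $U$-comodule coalgebra. In particular,
\begin{equation}\label{b1}
(v^{(0)})_1\tens(v^{(0)})_2\tens v^{(1)}=v_1{}^{(0)}\tens v_2{}^{(0)}\tens v_1{}^{(1)}v_2{}^{(1)}.
\end{equation}
Of the four super bicrossproduct conditions in \cite{AM}, we omit the one on counits and assume
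\begin{gather}
\Delta(v\la u)=v_1{}^{(0)}\la u_1\tens v_1{}^{(1)}(v_2\la u_2),\label{b2}\\
\beta(vw)=v_1{}^{(0)}w^{(0)}\tens v_1{}^{(1)}(v_2\la w^{(1)}),\label{b3}\\
v_1{}^{(0)}\tens v_1{}^{(1)}(v_2\la u)=v_2{}^{(0)}\tens(v_1\la u)v_2{}^{(1)}.\label{b4}
\end{gather}

\begin{theorem}\label{thmbicross}
With these data, $E=\Omega(A)\bicross\Omega(H)$, defined by
\[vu=(v_1\la u)v_2,\qquad\Delta(uv)=u_1v_1{}^{(0)}\tens u_2v_1{}^{(1)}v_2,\]
is a strongly bicovariant exterior algebra on $A\bicross H$.
\end{theorem}
\begin{proof}
As $U$ is a module algebra,
\[v(wu)=v_1\la(w_1\la u)\tens v_2w_2=(vw)u,\qquad(vu)t=(v_1\la u)(v_2\la t)\tens v_3=v(ut).\]
Let $f$ be the coproduct of $U$ and let $g(v)=v_1{}^{(0)}\tens v_1{}^{(1)}v_2$. The cochain map $g$ is a DGA map since, by (\ref{b3}),
\[g(v)g(w)=v_1{}^{(0)}w_1{}^{(0)}\tens v_1{}^{(1)}(v_2\la w_1{}^{(1)})v_3w_2=g(vw).\]
Using the cross relation together with (\ref{b1}), then (\ref{b4}), and then (\ref{b2}), we find
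\begin{align*}
g(v)f(u)&=(v_1{}^{(0)}\la u_1)v_2{}^{(0)}\tens v_1{}^{(1)}v_2{}^{(1)}(v_3\la u_2)v_4\\
&=(v_1{}^{(0)}\la u_1)v_3{}^{(0)}\tens v_1{}^{(1)}(v_2\la u_2)v_3{}^{(1)}v_4\\
&=f(v_1\la u)g(v_2).
\end{align*}
This is (\ref{cross}), so Lemma~\ref{glue} applies.
\end{proof}

\begin{corollary}
The coaction $h\mapsto h_1{}^{(0)}\tens h_1{}^{(1)}h_2$ of $A\bicross H$ on $H$ is differentiable.
\end{corollary}
\begin{proof}
Once more, $g(V)\subseteq V\tens E$ in Lemma~\ref{glue}.
\end{proof}

\end{document}
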